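\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Bx}{\mathrm{Box}}
\newcommand{\bd}{\mathrm{bd}}
\newcommand{\rk}{\mathrm{rk}}
\newcommand{\ex}{\mathrm{ex}}
\newcommand{\I}{\mathbf{I}}
\newcommand{\eps}{\varepsilon}

\title{Polynomial Stanley-Wilf limits for patterns of bounded treewidth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The number of length-$n$ permutations that avoid a pattern $\pi$ grows exponentially in $n$, with a base $L(\pi)$ called the Stanley-Wilf limit. Fox (2013) showed that $L(\pi)$ is usually superpolynomial in the length $k$ of $\pi$. He conjectured that it is polynomial whenever $\pi$ itself avoids a fixed pattern.

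We prove this conjecture for all patterns whose incidence graph has bounded treewidth. These include the separable patterns and, more generally, the members of any class with finitely many simple permutations. In particular, we answer a question of Cibulka and Kyn\v{c}l.

The bound follows from an embedding theorem: every such pattern occurs in every binary matrix of density $p$ and side length at least $(2k/p)^{O(1)}$. The full conjecture remains open.
\end{abstract}

\section{Introduction}

A permutation \emph{contains} a pattern $\pi$ if some subsequence of it is ordered like $\pi$, and it \emph{avoids} $\pi$ otherwise. Similarly, a binary matrix contains $\pi$ if some of its ones, lying in distinct rows and columns, are arranged like the points $(i,\pi(i))$. Write $\mathrm{Av}_n(\pi)$ for the set of $\pi$-avoiding permutations of length $n$, and $\ex(n,\pi)$ for the largest number of ones in a $\pi$-avoiding $n\times n$ matrix. By the theorem of Marcus and Tardos~\cite{MT}, the \emph{Stanley-Wilf limit} and the \emph{F\"uredi-Hajnal limit}
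\[
L(\pi)=\lim_{n\to\infty}|\mathrm{Av}_n(\pi)|^{1/n},\qquad c(\pi)=\lim_{n\to\infty}\ex(n,\pi)/n
\]
are finite. Cibulka~\cite{Cibulka} showed that they are polynomially related; in particular, $L(\pi)\le 2.88\,c(\pi)^2$.

For a long time $L(\pi)$ was believed to be quadratic in the length $k$ of $\pi$. Fox~\cite{Fox} refuted this for almost all patterns, and Geneson~\cite{Geneson} recently showed that the largest limit is $\exp(k^{1/2+o(1)})$. Fox also proposed a condition under which the limit should be small.

\begin{conjecture}[{\cite[Conj.~1]{Fox}}]\label{conj}
For every fixed $\sigma$, the $\sigma$-avoiding patterns $\pi$ of length $k$ satisfy $L(\pi)=k^{O(1)}$.
\end{conjecture}

Polynomial bounds are known for a few families. Layered patterns satisfy $L(\pi)\le 4k^2$~\cite{CJS}. Sethi and Wei~\cite{SW} treat patterns assembled from a fixed number of blocks that themselves have polynomial limits. We know of no earlier polynomial bound for all \emph{separable} patterns, which are built from single points by arbitrarily many direct and skew sums. One such pattern is the \emph{cross}: for odd $k$, it fixes every odd $i$ and maps every even $i$ to $k+1-i$. Cibulka and Kyn\v{c}l~\cite{CK} bounded its F\"uredi-Hajnal limit by $2^{O(\log^2k)}$ and asked whether the limit is polynomial.

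We approach the conjecture through a parameter from pattern matching. The \emph{incidence graph} $G_\pi$ joins two entries of $\pi$ if their indices or their values are consecutive. If $G_\pi$ has treewidth $w$, then $\pi$ can be found in a text of length $n$ in time $n^{O(w)}$~\cite{AR,BKM}. Kozma~\cite{Kozma} studied the separators of this graph and proposed an algorithmic analogue of Conjecture~\ref{conj}. Our main result is that bounded treewidth also forces a polynomial Stanley-Wilf limit.

\begin{theorem}\label{thm:main}
For every $w$ there is a constant $C$ such that every pattern $\pi$ of length $k\ge2$ whose incidence graph has treewidth at most $w$ satisfies $L(\pi)\le k^C$ and $c(\pi)\le k^C$.
\end{theorem}

Theorem~\ref{thm:main} covers the separable patterns, so it answers the question about the cross. It also covers every class with finitely many simple permutations (see \S\,\ref{sec:prel}) and every monotone grid class with an acyclic cell graph~\cite{JOP}. As an algorithmic consequence, sequences that avoid a length-$k$ pattern of bounded treewidth can be sorted in time $O(n\log k)$, since Opler's algorithm~\cite{Opler} takes time $O(n(1+\log c(\pi)))$.

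We derive Theorem~\ref{thm:main} from a statement about dense matrices.

\begin{theorem}\label{thm:dense}
For every $w$ there is an integer $b\ge 1$ with the following property. Let $\pi$ be a pattern of length $k$ whose incidence graph has treewidth at most $w$, let $0<p\le1$, and let $N\ge(2k/p)^b$. Then every $N\times N$ binary matrix with at least $pN^2$ ones contains $\pi$.
\end{theorem}

Informally, we split $\pi$ recursively, in $O(\log k)$ rounds, into parts that occupy boundedly many intervals of indices and values. We assign these intervals to dyadic intervals of the matrix, and measure the quality of an assignment by a density of all-one submatrices. One round is easy to perform, but it may raise this density to a constant power. Repeating such a loss $\log k$ times is far too costly.

To avoid the repeated loss, we compare the density with an upper bound for the current scale, and call the logarithmic gap the \emph{deficit}. We show that the deficit can be \emph{halved} whenever a part has left behind enough of its ancestor's intervals. The stretches between such moments are structurally simpler and are handled by induction. The depth of the induction depends only on $w$.

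\subparagraph*{Further related work.}
Dyadic intervals appear in the lower bound of Fox~\cite{Fox}, and Geneson~\cite{Geneson} embeds patterns by recursively refining intervals. Density increments for ordered matrices are used in~\cite{MeT,JJMM}. Our Lemmas~\ref{lem:holder} and~\ref{lem:product} are variants of the Cauchy-Schwarz and H\"older inequalities for box norms and graph norms~\cite{Gowers,Hatami}. The induction on rank is modelled on Simon's factorization forests~\cite{Simon}.

\subparagraph*{Structure of the paper.}
Definitions are collected in \S\,\ref{sec:prel}. The counting tools are developed in \S\,\ref{sec:systems} and \S\,\ref{sec:cleaning}, and the embedding is constructed in \S\,\ref{sec:embedding}. Theorems~\ref{thm:main} and~\ref{thm:dense} are deduced in \S\,\ref{sec:finish}. Open questions follow in \S\,\ref{sec:open}.

\section{Preliminaries}\label{sec:prel}

Logarithms are in base $2$. Let $S_\pi=\{(i,\pi(i))\mid 1\le i\le k\}$ be the vertex set of $G_\pi$. A \emph{run} of a set $Q\subseteq S_\pi$ is a maximal set of consecutive integers among the indices of $Q$, or among the values of $Q$. We regard the index axis and the value axis as disjoint. Thus $S_\pi$ has two runs, and so does a single point.

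A \emph{decomposition tree} of $\pi$ is a rooted tree whose nodes are nonempty subsets of $S_\pi$. The root is $S_\pi$, the leaves are single points, and every internal node is partitioned by its two children. The \emph{width} of the tree is the largest number of runs of a node. The following lemma is a standard use of balanced separators; we prove it in the Appendix.

\begin{lemma}\label{lem:tree}
If $G_\pi$ has treewidth at most $w$, then $\pi$ has a decomposition tree of width at most $56(w+1)$ and height at most $2\log_{3/2}k+2$.
\end{lemma}

Conversely, in a tree of width $s$, at most $2s$ edges of $G_\pi$ leave any node, so the treewidth is $O(s)$. If all simple permutations contained in $\pi$ have length at most $m$, then the substitution decomposition gives a tree of width $O(m)$.

We pass from dense to sparse matrices with the following result.

\begin{theorem}[{Cibulka and Kyn\v{c}l~\cite[Thm.~1.5]{CK}}]\label{thm:CK}
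Let $N$ be a positive integer and $1/N<q<1$. If $\ex(N,\pi)<qN^2$, then $c(\pi)\le2N^{3+\lceil\log N/\log(1/q)\rceil}$.
\end{theorem}

\section{Embedding patterns in dense matrices}

\subsection{Systems}\label{sec:systems}

A \emph{lane} is a copy of $[0,1)$. From now on, an \emph{interval} is a dyadic interval in some lane, and it has \emph{level} $t$ if its length is $2^{-t}$. Suppose that $u$ disjoint lanes are given.

A \emph{cell} of level $t$ consists of one level-$t$ interval from each lane. A \emph{list} of order $D$ consists of a sequence of $D$ intervals from each lane, with repetitions allowed. These intervals are its \emph{entries}. The list has level $t$ if all its entries do.

A \emph{system} of order $D$ and depth $n$ is a function $Z$ from the level-$n$ lists of order $D$ to $[0,1]$ with the following property. Whenever the entries in all lanes but one are fixed, the dependence on the remaining entries $I_1,\dots,I_D$ has the form
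\begin{equation}\label{eq:system}
Z=\sum_R\ \prod_{a=1}^D z_R(I_a),
\end{equation}
for finitely many nonnegative functions $z_R$. These functions may depend on the fixed entries. Nonnegative coefficients in the sum can be absorbed into them.

We extend $Z$ to lists with entries of arbitrary levels at most $n$, by averaging over independent uniform level-$n$ subintervals of the entries. The form~\eqref{eq:system} remains valid, with each $z_R$ also extended by averaging. The \emph{mean} $\E Z$ is the value of $Z$ on the list of whole lanes.

The basic example comes from a set $S$ of level-$n$ cells. Let $\Bx_S$ be $1$ on a level-$n$ list if all $D^u$ cells formed from its entries lie in $S$, and $0$ otherwise. This is a system. If $u=2$ and $S$ is the set of ones of a matrix, then $\Bx_S$ detects all-one submatrices. We identify a set of cells of a lower level with the set of level-$n$ cells inside them.

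A product of systems is a system. We also obtain a system if we regard some disjoint intervals as new lanes, let a common number of entries vary in each of them, and fix all other entries. Both facts are immediate from~\eqref{eq:system}.

For cells $x$ and $B$, let $Z[x,B]$ be the value on the list whose first entry in each lane comes from $x$, and whose other entries come from $B$. The \emph{weight} of a level-$n$ cell $x$ is $W_Z(x)=Z[x,\Omega]$, where $\Omega$ is the cell of level $0$. The average weight is $\E Z$.

\begin{lemma}\label{lem:holder}
Let $Z$ be a system with $u$ lanes, order $D$ and depth $n$, and let $t\le n$.
\begin{enumerate}
\item[(a)] Suppose that $Z\le U$ on all level-$t$ lists. Let $\I$ be a list with entries of level at most $t$ and $Z(\I)\ge\beta U$, where $\beta>0$. If every entry of a list $\I'$ occurs in $\I$, then $Z(\I')\ge\beta^{D^u}U$.
\item[(b)] The maximum of $Z$ over level-$t$ lists equals $Z[B,B]$ for some level-$t$ cell $B$.
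\item[(c)] Let $\I$ have level $t$, and let $t\le t'\le n$. One can choose a single level-$t'$ subinterval of each distinct entry of $\I$ so that substituting these subintervals does not decrease $Z(\I)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\I^1,\dots,\I^D$ be lists that agree with $\I$ outside one lane. Suppose that, in this lane, they together use each interval exactly $D$ times as often as $\I$ does. Then H\"older's inequality, applied to~\eqref{eq:system}, gives
\[
Z(\I)^D\le Z(\I^1)\cdots Z(\I^D).
\]
For (a), we may let $\I^1$ agree with $\I'$ in this lane. The other factors are at most $U$, so $Z(\I^1)\ge\beta^DU$. Repeat this in each lane. For (b), let each $\I^a$ be constant in the lane, pass to the best of them, and again repeat.

For (c), suppose that $I$ occurs $m$ times, and replace all its occurrences by one random subinterval $I'$. Since $\E\,z_R(I')^m\ge z_R(I)^m$, some choice of $I'$ does not decrease the value. Treat the distinct entries one at a time.
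\end{proof}

The next lemma lets us make several systems large on the same list. Its exponent does not depend on the number of systems, which will be essential.

\begin{lemma}\label{lem:product}
Let $Z_1,\dots,Z_m$, where $m\ge0$, be systems of order $D$ and depth $n$ on the same $u$ lanes. Let $S$ be a set of level-$n$ cells, and let $x$ be a uniformly random level-$n$ cell. Then
\[
\E\Bigl[\Bx_S\prod_{q=1}^m Z_q\Bigr]\ \ge\ \Bigl(\E_x\Bigl[1_S(x)\prod_{q=1}^m W_{Z_q}(x)\Bigr]\Bigr)^{D^u}.
\]
\end{lemma}

\begin{proof}
For $0\le i\le u$, draw a list as follows. All entries in the first $i$ lanes, and the first entry in every other lane, are independent uniform level-$n$ intervals. The remaining entries are whole lanes. Let $M_i$ be the expectation of $\prod_qZ_q$ times the indicator that all cells formed from the random entries lie in $S$. The claim is that $M_u\ge M_0^{D^u}$, so it suffices to prove $M_i\ge M_{i-1}^D$.

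The entries outside lane $i$ have the same distribution in the definitions of $M_{i-1}$ and $M_i$. Fix these entries, and write $Z_q=\sum_R\prod_a z_{q,R}(I_a)$. Let $g(I)$ indicate that all cells formed from $I$ and the random entries of the other lanes lie in $S$. For $\mathbf R=(R_1,\dots,R_m)$ put
\[
\phi_{\mathbf R}=\E_I\Bigl[g(I)\prod_q z_{q,R_q}(I)\Bigr],\qquad
\psi_{\mathbf R}=\prod_q\E_I\,z_{q,R_q}(I).
\]
The conditional expectations for $M_{i-1}$ and $M_i$ are $\sum\phi_{\mathbf R}\psi_{\mathbf R}^{D-1}$ and $\sum\phi_{\mathbf R}^D$, respectively. The sum $\sum\psi_{\mathbf R}^D$ is a product of averages of the $Z_q$, so it is at most $1$. H\"older's inequality therefore gives $(\sum\phi_{\mathbf R}\psi_{\mathbf R}^{D-1})^D\le\sum\phi_{\mathbf R}^D$. Average over the fixed entries and apply Jensen's inequality.
\end{proof}

\subsection{Cleaning}\label{sec:cleaning}

Fix $\ell\ge1$. A \emph{window} is a range of levels $[t-j,t]\subseteq[0,n]$, where $j\ge\ell$ is a power of two that divides $t$. There are at most $2n/\ell$ windows.

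We discard cells so that each window has one of two properties. Either the maximum value of the system grows substantially across the window, or \emph{every} remaining cell at its end has nearly the largest possible weight relative to its start.

\begin{lemma}\label{lem:clean}
Let $Z$ be a system with $u$ lanes, order $D$, depth $n$ and mean at least $2^{-E}$, and let $\eps>0$. There are a system $Z^*\le Z$ and numbers $U_0\le\dots\le U_n\le1$ with the following properties.
\begin{enumerate}
\item[(i)] We have $Z^*\le U_t$ on level-$t$ lists, and $U_0=\E Z^*\ge2^{-D^u(E+2n/\ell)}$.
\item[(ii)] Let $[t-j,t]$ be a window with $U_{t-j}>2^{-\eps j}U_t$. Then $Z^*=Z_t\cdot\Bx_T$, where $T$ is a set of level-$t$ cells and $Z_t$ is a system that is at most $U_t$ on level-$t$ lists. Moreover,
\[
Z_t[x,B]>2^{-\eps j}U_t
\]
for every $x\in T$, where $B$ is the cell of level $t-j$ containing $x$.
\end{enumerate}
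\end{lemma}

\begin{proof}
For a set $S$ of level-$n$ cells, let $\mu(S)=\E_x[1_S(x)W_Z(x)]$. Start with the set $S$ of all level-$n$ cells, so that $\mu(S)\ge2^{-E}$. Process the levels in the order $t=n,n-1,\dots,0$.

On reaching $t$, set $Z_t=Z\cdot\Bx_S$ for the current $S$, and let $U_t$ be the maximum of $Z_t$ over level-$t$ lists. Then consider the windows $[t-j,t]$ one at a time. Call a level-$t$ cell \emph{heavy} for the window if it satisfies the displayed inequality in (ii), and \emph{light} otherwise. Intersect $S$ with the heavy cells or with the light cells, whichever leaves the larger $\mu(S)$.

At the end, let $Z^*=Z_0$. The set $S$ only shrinks, and values at lower levels are averages of values at higher levels. Hence $U_{t-1}\le U_t$, and $Z^*\le U_t$ on level-$t$ lists. The final set satisfies $\mu(S)\ge2^{-E-2n/\ell}$, so Lemma~\ref{lem:product} gives (i).

After $Z_t$ is defined, we discard only whole cells of level at most $t$. Thus $Z^*=Z_t\cdot\Bx_T$, where $T$ consists of the level-$t$ cells that pass all these later intersections. Suppose that the light cells were kept for the window $[t-j,t]$. Then every cell $B$ of level $t-j$ satisfies
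\[
Z_{t-j}[B,B]\ \le\ \E_x\bigl[1_{\mathrm{light}}(x)\,Z_t[x,B]\bigr]\ \le\ 2^{-\eps j}U_t,
\]
where $x$ is a uniform level-$t$ cell inside $B$. By Lemma~\ref{lem:holder}(b), we get $U_{t-j}\le2^{-\eps j}U_t$. So under the assumption of (ii) the heavy cells were kept, and all cells of $T$ are heavy.
\end{proof}

\subsection{The embedding}\label{sec:embedding}

Consider a decomposition tree of width at most $s$. A \emph{piece} is a rooted subtree in which every node keeps either both of its children or neither. The leaves of a piece need not be single points.

For a node $v$ and a descendant $v'$, let $\rk(v,v')$ be the number of runs of $v$ that contain a run of $v'$. This number cannot increase as $v'$ moves down the tree. A piece with root $r$ has \emph{rank at least $\rho$} if $\rk(r,v)\ge\rho$ for all its internal nodes $v\ne r$.

A system \emph{for} the piece is a system in which each run of $r$ is assigned its own lane. There may be further lanes. Every run of a node of the piece then belongs to a lane, namely the lane of the run of $r$ that contains it.

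A level-$t$ \emph{frame} for a node $v$ is a set of level-$t$ intervals. In each lane it has as many intervals as $v$ has runs there, or exactly one interval if $v$ has none. The runs are matched to the intervals from left to right. The \emph{value} of a frame is the largest value of the system on a list whose set of entries is exactly the frame. By Lemma~\ref{lem:holder}(c), a frame can be \emph{refined} to any higher level up to the depth, without loss of value.

A \emph{placement} of the piece in a system of depth $n$ consists of a level-$n$ frame for each leaf. We require that, in each lane, the runs of all the leaves are matched to distinct intervals in the correct order.

\begin{proposition}\label{prop}
For all positive integers $s,\rho,u$ there are integers $D\ge2s$ and $C\ge1$ with the following property. Let $P$ be a piece of rank at least $\rho$ and height at most $h$ in a decomposition tree of width at most $s$. Let $Z$ be a system for $P$ with at most $u$ lanes, order $D$, depth $n$ and mean at least $2^{-E}$. If
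\[
n\ge C(E+h+1),
\]
then $P$ has a placement in which every frame has value at least $2^{-n}$.
\end{proposition}

The rest of this subsection proves the proposition. We fix $s$ and use downward induction on $\rho$, for all $u$ simultaneously.

\subparagraph*{Base case.}
If $\rho>s$, then $P$ has height at most $1$, so its leaves have at most $2s$ runs in total. Take $D=2s$. For large $C$, a random level-$n$ list has a repeated entry with probability at most $uD^22^{-n}\le2^{-E-1}$. Hence some list with distinct entries has value at least $2^{-E-1}$. Match the runs of the leaves to its entries in the correct order, and complete each frame with arbitrary entries from the other lanes. By Lemma~\ref{lem:holder}(a) with $U=1$, each frame has value at least $2^{-D^u(E+1)}$. This is at least $2^{-n}$ for large $C$.

\subparagraph*{Setting up the induction step.}
Let $D'$ and $C'$ be the constants for rank $\rho+1$ and $u+s$ lanes. Define, in this order,
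\begin{gather*}
D=sD',\qquad \Gamma=D^u,\qquad \Gamma'=(D')^{u+s},\qquad A=2C'(\Gamma\Gamma'+3),\qquad K=4A\Gamma,\\
\eps=\frac1{2C'\Gamma'(\Gamma+Ks^u)},\qquad \ell=\frac{64A\Gamma^2}{\eps}.
\end{gather*}
The constant $C$ is chosen at the end. Apply Lemma~\ref{lem:clean} with these $\eps$ and $\ell$. Values of frames now refer to $Z^*$, which suffices because $Z^*\le Z$. The \emph{deficit} of a level-$t$ frame $F$ is
\[
e=\max\bigl\{\ell,\ \log\bigl(U_t/\mathrm{value}(F)\bigr)\bigr\}.
\]

We construct frames from the top down. The root receives the frame of whole lanes, which has value $U_0$ and deficit $\ell$. Suppose that an internal node $v$ has a frame $F$ of level $t$ and deficit $e$. Let $j$ be the power of two with $Ae\le j<2Ae$, and let $t_1$ be the least multiple of $j$ with $t_1\ge t$. Put
\[
t_2=t_1+j\le t+4Ae,\qquad \Delta=\log(U_{t_2}/U_t).
\]
We verify below that $t_2\le n$, so $[t_1,t_2]$ is a window. We take one of two kinds of step, depending on $\Delta$.

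\subparagraph*{Waiting.}
If $\Delta\ge\eps j$, we stay at $v$ and refine $F$ to level $t_2$. Since $e\le j\le\Delta/\eps$, the new deficit satisfies
\begin{equation}\label{eq:wait}
e'\le e+\Delta\le2\Delta/\eps.
\end{equation}

\subparagraph*{Descending.}
Suppose that $\Delta<\eps j$, and write $U=U_{t_2}$. Refine $F$ to level $t_1$. Its value is at least $2^{-e}U_t\ge2^{-e-\eps j}U$. Since $U_{t_1}\ge U_t>2^{-\eps j}U$, Lemma~\ref{lem:clean}(ii) applies to the window and gives $Z^*=Z_{t_2}\cdot\Bx_T$.

Let $P'$ be the following piece with root $v$. Its internal nodes are $v$ and those internal nodes $v'$ of $P$ that lie below $v$, at distance less than $e$, with $\rk(v,v')>\rho$. Then $P'$ has rank at least $\rho+1$ and height at most $\lceil e\rceil$.

We build a system for $P'$ of order $D'$ and depth $j$. Its lanes, which we call \emph{inner lanes}, are the at most $u+s$ intervals of $F$. Level $j$ in an inner lane is level $t_2$ in the original lane. Call a cell $\tau$ formed from intervals of $F$ a \emph{transversal}. There are at most $s^u$ transversals. For an inner list $\I$, define the following quantities.
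\begin{itemize}
\item Collect the entries of $\I$ in each original lane. There are at most $sD'=D$ of them. Pad them to $D$ entries with copies of a fixed interval of $F$ in that lane. Let $Y(\I)$ be the value of $Z^*/U$ on the resulting list.
\item For a transversal $\tau$, keep only the entries of $\I$ that lie in the intervals of $\tau$. Pad them to $D$ entries per lane with copies of the intervals of $\tau$. Let $Y_\tau(\I)$ be the value of $Z_{t_2}/U$ on the resulting list.
\end{itemize}
These functions take values in $[0,1]$ and have the form~\eqref{eq:system} in each inner lane. They are therefore systems, and so is
\[
X=Y\cdot\prod_\tau Y_\tau^{\,K}.
\]

We bound the mean of $X$. The mean of $Y$ is the value of $Z^*/U$ on a list with entries from $F$. By Lemma~\ref{lem:holder}(a), it is at least $2^{-\Gamma(e+\eps j)}$.

Let $x$ be an inner cell of level $j$ with $W_Y(x)>0$. For a transversal $\tau$, the intervals of $x$ inside $\tau$ form an original cell $x_\tau$ of level $t_2$. This cell lies in $T$, since otherwise the factor $\Bx_T$ would force $W_Y(x)=0$. Consequently
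\[
W_{Y_\tau}(x)=Z_{t_2}[x_\tau,\tau]/U>2^{-\eps j}\qquad\text{for every }\tau.
\]
Apply Lemma~\ref{lem:product} to $Y$ and to $K$ copies of each $Y_\tau$, with $S$ the set of all cells. We obtain $\E X\ge2^{-E'}$, where
\[
E'=\Gamma'\bigl(\Gamma(e+\eps j)+Ks^u\eps j\bigr).
\]
The constants were chosen so that
\[
C'(E'+\lceil e\rceil+1)\ \le\ C'(\Gamma\Gamma'+3)\,e+C'\Gamma'(\Gamma+Ks^u)\,\eps j\ \le\ j/2+j/2=j.
\]
By the induction hypothesis, $P'$ has a placement in $X$ whose frames have value at least $2^{-j}$.

Let $v'$ be a leaf of $P'$, let $F'$ be its inner frame, and let $\I$ be an inner list attaining the value of $F'$. All factors of $X$ are at most $1$, so
\begin{equation}\label{eq:factors}
Y(\I)\ge2^{-j},\qquad Y_\tau(\I)\ge2^{-j/K}\quad\text{for every }\tau.
\end{equation}
By the first inequality and Lemma~\ref{lem:holder}(a),
\begin{equation}\label{eq:alllists}
Z^*\ge2^{-\Gamma j}U\quad\text{on every list with entries from }F'.
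\end{equation}
We form a level-$t_2$ frame $F''$ for $v'$ in the original lanes. It consists of the intervals of $F'$ matched to runs of $v'$, and of one interval of $F'$ in each original lane where $v'$ has no run. For any such choice, \eqref{eq:alllists} bounds the deficit of $F''$ by
\begin{equation}\label{eq:crude}
e'\le2A\Gamma e.
\end{equation}

\subparagraph*{Halving the deficit.}
The bound~\eqref{eq:crude} is good enough if $v'$ is a leaf of $P$, or if its distance from $v$ is at least $e$. In the remaining case $v'$ is internal in $P$, and $\rk(v,v')\le\rho$ by the definition of $P'$.

Since $P$ has rank at least $\rho$, the node $v'$ has runs in at least $\rho$ original lanes. Each of these lanes contributes at least $1$ to $\rk(v,v')$, so each contributes exactly $1$. In other words, within any original lane, all runs of $v'$ lie in a single run of $v$. Hence some transversal $\tau$ contains all intervals matched to runs of $v'$.

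In this case we choose $F''$ to be the part of $F'$ inside $\tau$. By the second inequality of~\eqref{eq:factors} and Lemma~\ref{lem:holder}(a), we have $Z_{t_2}\ge2^{-\Gamma j/K}U$ on every list with entries from $F''$. By~\eqref{eq:alllists}, $Z^*$ is positive on these lists. Thus $\Bx_T=1$ and $Z^*=Z_{t_2}$ on them. As $\Gamma j/K\le e/2$, we conclude that
\begin{equation}\label{eq:half}
e'\le\max\{\ell,\ e/2\}.
\end{equation}

We continue the construction separately from every leaf of $P'$ that is internal in $P$.

\subparagraph*{Counting the levels.}
Follow the construction along one branch. Let $e_i$ and $\Delta_i$ be the values of $e$ and $\Delta$ in step $i$. Let $h_i$ be the distance descended in that step, so that $h_i=0$ for a waiting step and $h_i\ge1$ otherwise. If step $i$ ends at an internal node of $P$, then~\eqref{eq:wait}, \eqref{eq:crude} and~\eqref{eq:half} give
\[
e_{i+1}\le e_i/2+2\Delta_i/\eps+(2A\Gamma+\ell)\,h_i.
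\]
The $h_i$ sum to at most $h$. The sum of the $\Delta_i$ telescopes, and is at most
\[
\log(1/U_0)\le\Lambda:=\Gamma(E+2n/\ell).
\]
Since $e_1=\ell$, whenever step $m$ is about to begin we have
\[
\sum_{i\le m}e_i\ \le\ \Sigma:=2\ell+4\Lambda/\eps+2(2A\Gamma+\ell)\,h.
\]
This estimate uses only the first $m-1$ steps. By the choice of $\ell$,
\[
4A\Gamma\Sigma=n/2+O(E+h+1),
\]
with an implied constant that depends only on $s,\rho,u$. We choose $C$ so large that $4A\Gamma\Sigma\le n$.

Step $m$ then ends at a level at most $4A\sum_{i\le m}e_i\le n$. By induction on $m$, this verifies that $t_2\le n$ in every step. Each step raises the level, so the construction reaches all leaves of $P$. By~\eqref{eq:crude}, each leaf receives a frame of value at least $2^{-2A\Gamma\Sigma}U_0\ge2^{-2A\Gamma\Sigma-\Lambda}\ge2^{-n}$. The same bound holds if $P$ is a single node. Finally, refine all these frames to level $n$.

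Each descending step places the runs of the leaves of $P'$ in disjoint intervals, in the correct order. Later steps only pass to subintervals of these. The frames therefore form a placement of $P$, which proves Proposition~\ref{prop}.\qed

\subsection{Deducing the theorems}\label{sec:finish}

\begin{proof}[Proof of Theorem~\ref{thm:dense}]
Take the decomposition tree from Lemma~\ref{lem:tree}, of height $h=O(\log(2k))$. The whole tree is a piece of rank at least $1$. Let $D$ and $C$ be given by Proposition~\ref{prop} for $s=56(w+1)$, $\rho=1$ and $u=2$.

Pad the matrix with zeros to side length $2^n$, where $N\le2^n<2N$. Its ones form a set $S$ of level-$n$ cells in two lanes, of density at least $p/4$. By Lemma~\ref{lem:product} with $m=0$, the system $\Bx_S$ has mean at least $2^{-E}$, where $E=D^2\log(4/p)$. If $b$ is large enough in terms of $w$, then
\[
n\ge b\log(2k/p)\ge C(E+h+1).
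\]
The proposition now gives a placement. The frame of each point of $S_\pi$ is a single cell of positive value, that is, a one of the matrix. These ones lie in distinct rows and columns, in the order prescribed by $\pi$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $q=1/(2k)$ and $N=(2k)^{2b}$. Theorem~\ref{thm:dense} with $p=q$ gives $\ex(N,\pi)<qN^2$. By Theorem~\ref{thm:CK},
\[
c(\pi)\le2N^{3+2b}=2\,(2k)^{2b(3+2b)}.
\]
The bound on $L(\pi)$ follows from $L(\pi)\le2.88\,c(\pi)^2$.
\end{proof}

\section{Concluding remarks}\label{sec:open}

We have not proved Conjecture~\ref{conj} in full. Patterns that avoid a fixed permutation can have large grids in their incidence graphs~\cite{Kozma,BKM}, and Theorem~\ref{thm:main} does not apply to them. Our proof needs a bounded number of runs per node in two places: to bound the exponents $D^u$, and to bound the depth of the induction. A natural next case is that of Jordan permutations~\cite{Kozma}, whose incidence graphs are planar.

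The exponent in Theorem~\ref{thm:main} grows rapidly with $w$, and we made no attempt to optimize it. Is $L(\pi)\le k^{O(w)}$, in analogy with the running time $n^{O(w)}$ for pattern matching? Finding the best exponent for separable patterns would also be of interest.

\appendix
\section{Appendix}
\subsection{Proof of Lemma~\ref{lem:tree}}

\begin{proof}
Let $a=4(w+1)$. For $Q\subseteq S_\pi$, let $\bd(Q)$ be the set of points of $Q$ that have a neighbor outside $Q$.

Let $X\subseteq Q$ with $|X|\ge2$. Since $G_\pi[Q]$ has treewidth at most $w$, we can remove at most $w+1$ vertices so that each remaining component contains at most $|X|/2$ points of $X$; see~\cite[Ch.~7]{Cygan}. Regard the components and the individual removed vertices as items. Each item contains at most half of $X$. We can thus group the items into two sets $Q_1,Q_2$, each containing at most $2|X|/3$ points of $X$. Both sets are nonempty. Since $G_\pi$ has maximum degree at most $4$, at most $a$ edges join them, and so
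\[
|\bd(Q_i)|\le|\bd(Q)\cap Q_i|+a.
\]

Starting from $S_\pi$, split every node $Q$ with $|Q|\ge2$ in this way. At odd depths use $X=\bd(Q)$, provided that this set has at least two points. In all other cases use $X=Q$. Sizes shrink by a factor of at least $3/2$ every two levels, which gives the bound on the height.

By induction, $|\bd(Q)|\le6a$ at even depths and $|\bd(Q)|\le7a$ at odd depths, because $\frac23\cdot7a+a\le6a$. If $Q\ne S_\pi$, then each run of $Q$ contains a coordinate of a point of $\bd(Q)$. Every node therefore has at most $14a=56(w+1)$ runs.
\end{proof}

\end{document}
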